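\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Signed $p$-adic $L$-functions over non-abelian extensions]{Signed $p$-adic $L$-functions over non-abelian extensions: \\ congruences and $K_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
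\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Lh}{\widehat{\Lambda}}
\newcommand{\Zb}{\overline{\Z}_p}
\newcommand{\Qb}{\overline{\Q}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

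\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $p$ an odd prime of good reduction with $a_p=0$. Lei conjectured that Pollack's plus and minus $p$-adic $L$-functions have non-commutative analogues over the cyclotomic $\Z_p$-extension of any finite Galois extension of $\Q$ unramified at $p$. We treat the extensions whose group is the product of a $p$-group and an abelian group, and in which the Frobenius elements above $p$ commute. We construct the signed $p$-adic $L$-functions of all the Artin twists of $E$ that arise, and prove that they are integral for the N\'eron periods and satisfy the non-abelian congruences of M\"obius--Wall type. They come from an element of $K_1$ of the localized Iwasawa algebra, with $p$ not inverted, exactly when the $\mu$-invariants of Pollack's functions vanish. In that case Lei's conjecture follows. The main tool is the action of Galois automorphisms on the intersection points of modular symbols in Hilbert modular varieties. As applications we obtain a Kida formula and a non-vanishing theorem for non-abelian twists.
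\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be an elliptic curve over $\Q$, and let $p$ be an odd prime of good reduction with $a_p(E)=0$. Pollack \cite{Pol03} attached to $E$ two Iwasawa functions on the Galois group $\Gamma$ of the cyclotomic $\Z_p$-extension of $\Q$. Each of them interpolates $L(E,\chi^{-1},1)$ for half of the finite order characters $\chi$ of $\Gamma$. Now let $F/\Q$ be a finite Galois extension with group $G$, unramified at $p$. In analogy with the conjectures of \cite{CFKSV,FK06} for ordinary primes, Lei \cite[Conjecture 3.13]{Lei12} predicted the existence of two elements $\mathbf L^\pm$, in $K_1$ of a localization of the Iwasawa algebra of $G\times\Gamma$, such that
\[
\mathbf L^\pm(\rho\otimes\chi)=\frac{e_p(\rho\otimes\chi)}{\omega^\pm(\chi)^{\dim\rho}}\cdot
\frac{L(E,\rho^\vee\otimes\chi^{-1},1)}{\Omega_+^{d^+(\rho)}\Omega_-^{d^-(\rho)}}
\]
for all representations $\rho$ of $G$ and all $\chi$ in the relevant half. Here $e_p$ is a local constant, $\omega^\pm$ is a product of cyclotomic polynomials, $\Omega_\pm$ are the N\'eron periods, and finitely many Euler factors are omitted. Lei constructed such elements when $E$ has complex multiplication and $F$ is abelian over the field of complex multiplication, under a hypothesis on $\mu$-invariants.

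\smallskip

We allow $E$ to be arbitrary. We assume that $G=P\times\Delta$, with $P$ a $p$-group and $\Delta$ abelian of order prime to $p$, and that the Frobenius elements at the primes above $p$ commute with one another. The last condition is automatic if $P$ has nilpotency class at most two. It also holds if $p$ splits completely in $F$, so that every finite $p$-group occurs. Our main result is Theorem~\ref{thm:main}. Its first two parts need no further hypothesis: the signed $p$-adic $L$-functions of all the twists of $E$ by representations of $G$ exist, they are integral for the N\'eron periods, and they satisfy the non-abelian congruences. Its third part says that they are the determinants of one element of $K_1$, for the localization in which $p$ is \emph{not} inverted, if and only if Pollack's functions for the twists of $E$ by the characters of $\Delta$ have $\mu$-invariant zero. This condition involves only modular symbols over $\Q$. For $\Delta=1$ it is conjectured always to hold \cite[Conjecture 6.3]{Pol03}, and it does hold when $L(E,1)/\Omega_+$ is a $p$-adic unit.

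\smallskip

That elements of $K_1$ are governed by congruences between abelian $p$-adic $L$-functions over different fields goes back to Kato \cite{Kat05}. For the Tate motive over totally real fields the congruences were proved by Ritter and Weiss \cite{RW10,RW11} and by Kakde \cite{Kak13}, who restrict Hilbert Eisenstein series to diagonals. At ordinary primes there are results for motives with complex multiplication \cite{BV10,Bou11,Kim15}, and weak forms of the congruences for false Tate curve extensions \cite{Bou10,DW08}. Commutative signed $p$-adic $L$-functions over number fields are studied in \cite{PS11,Loe14}. We know of no earlier case of Lei's conjecture in which $G$ is a non-abelian $p$-group. Two difficulties have to be overcome. Modular symbols over different fields come with unrelated normalizations. Moreover, a signed $L$-function is obtained from modular symbols by dividing by $\omega^\pm(\chi)^{\dim\rho}$, which is not a unit, and congruences do not survive this division.

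\smallskip

Sections~\ref{sec:prelim} and~\ref{sec:hilbert} contain preliminaries on finite group actions and on Hilbert modular varieties. In Section~\ref{sec:cycles} we deal with the second difficulty. With the help of auxiliary primes, we build integral cycles whose periods are already divided by $\omega^\pm(\chi)^{\dim\rho}$. In Section~\ref{sec:intersection} we intersect them with a second family of cycles. The Galois automorphisms of the base field permute the intersection points, and the points fixed by a subgroup are the intersection points over its fixed field. This is in the spirit of the Smith-theoretic approach to base change of Treumann and Venkatesh \cite{TV16}, but counting points gives congruences modulo higher powers of $p$. To isolate the contribution of $E$ we need a Hecke operator over each field, and these operators must also be related by passage to fixed points. We take Tate's determinant (see \cite{dSRS97}) for an equivariant system of relations in the Hecke algebra. Wiles's theorem, used only over $\Q$, shows that no power of $p$ is lost, and this settles the first difficulty. The main theorem is proved in Section~\ref{sec:main}.

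\smallskip

One step of the proof is a statement about units of group rings, which we postpone to Section~\ref{sec:units}. It is a version of the criterion of Ritter and Weiss in which the congruences are only known up to unspecified constants (Theorem~\ref{thm:units}).

\smallskip

Section~\ref{sec:appl} contains the applications. We deduce Lei's conjecture when the $\mu$-invariants vanish (Corollary~\ref{cor:lei}). If $L(E,1)\neq0$, this gives it unconditionally for our $p$-extensions at all but finitely many supersingular primes (Corollary~\ref{cor:rank-zero}). We also extend Kida's formula and Rohrlich's non-vanishing theorem to the non-abelian twists (Corollary~\ref{cor:kida}). We do not prove Lei's conjecture for other extensions $F$, and we do not address the associated main conjecture; see Remark~\ref{rem:limits}.

\section{Preliminaries}
\label{sec:prelim}

\noindent
We fix an odd prime $p$ and an isomorphism $\C\cong\Qb$. A complex number is called \emph{integral} if it lies in $\Zb$, and a \emph{unit} if it lies in $\Zb^\times$. Frobenius elements $\Fr$ are arithmetic.

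\subsection{The elliptic curve}
\label{sec:curve}

Let $E/\Q$ be an elliptic curve of conductor $N$, with newform $f=\sum a_nq^n$ and N\'eron periods $\Omega_\pm$. We assume that $p\nmid N$ and $a_p=0$. Let $r_E$ and $\bar r_E$ be the Galois representations on $T_pE$ and $E[p]$. Inertia at $p$ acts on $E[p]$ through the fundamental characters of level two \cite[Proposition 12]{Ser72}. Hence $\bar r_E$ is absolutely irreducible on the absolute Galois group of $\Q_p(\mu_p)$, and
\begin{equation}\label{eq:minus-one}
\text{some element of inertia at $p$ acts trivially on $\mu_{p^\infty}$ and by $-1$ on $E[p]$.}
\end{equation}
For a cusp form $g$ of weight two, a sign $\eps$ and $x\in\Q$, put
\[
[x]_g^\eps:=\pi i\Bigl(\int_\infty^x g(z)\,dz+\eps\int_\infty^{-x}g(z)\,dz\Bigr).
\]
Since $E[p]$ is irreducible and the Manin constant is prime to $p$ \cite[Corollary 4.1]{Maz78}, we have
\begin{equation}\label{eq:integral-symbols}
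[x]_f^\eps/\Omega_\eps\in\Z_{(p)},\quad x\in\Q.
\end{equation}

Let $S$ be a finite set of primes that contains the prime divisors of $N$ and does not contain $p$. Let $f_S$ be the eigenform obtained from $f$ by deleting the terms whose index is divisible by a prime of $S$, and let $N_S$ be its level. Let $\mathbf T_S$ be the localization, at the maximal ideal defined by $f_S$, of the Hecke algebra over $\Z_p$ of cusp forms of weight two on $\Gamma_0(N_S)$. Let $\lambda:\mathbf T_S\to\Z_p$ be the character of $f_S$, with kernel $\wp$. Finally, let $\mathbf R_S$ be the universal ring for the deformations of $\bar r_E$ that have cyclotomic determinant, are unramified outside $S\cup\{p\}$, and are flat at $p$. We shall use the following known result.

\begin{theorem}\label{thm:wiles}
\emph{(1)} The natural map $\mathbf R_S\to\mathbf T_S$ is an isomorphism of reduced complete intersections. In particular $\#(\wp/\wp^2)=\#\bigl(\Z_p/\lambda(\Ann\wp)\bigr)<\infty$.

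\emph{(2)} For each sign $\eps$, the localization of $H^1(X_0(N_S),\Z_p)^\eps$ is free of rank one over $\mathbf T_S$.

\emph{(3)} Its $\wp$-torsion submodule is generated by the class of $[\,\cdot\,]^\eps_{f_S}/\Omega_\eps$.
\end{theorem}

Part (1) is due to Wiles, Taylor--Wiles and Diamond \cite{Wil95,TW95,Dia96}; see also \cite[\S\S\,3--4]{DDT97}. Part (2) is \cite[Theorem 2.1]{Wil95}. Part (3) combines Ihara's lemma, in the form of \cite[Proposition 1.4]{DFG04}, with the result on the Manin constant just quoted.

\subsection{The number field}
\label{sec:field}

Let $F/\Q$ be a finite Galois extension, unramified outside $S$, with group $G$. We make two assumptions.
\begin{itemize}
\item[(H1)] $G=P\times\Delta$, where $P$ is a $p$-group and $\Delta$ is abelian of order prime to $p$.
\item[(H2)] The conjugates of $\Fr_p$ in $G$ commute with one another.
\end{itemize}
The $P$-components of these conjugates generate an abelian normal subgroup $A$ of $P$. Let $\cU$ be the set of subgroups of $P$ containing $A$. For $U\in\cU$, let $F_U$ be the fixed field of $U\times\Delta$. It is totally real of odd degree $[P:U]$, and $p$ splits completely in it. We have $F_P=\Q$ and $\Gal(F_A/\Q)=P/A$.

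By \cite[Theorem 6.22]{Isa76}, every irreducible representation of $P$ has the form $\Ind_U^P\psi$, with $U\in\cU$ and $\psi$ a character of $U^\ab$. The \emph{parity} of a character $\eta$ of $\Delta$ is its value on complex conjugation.

\subsection{Iwasawa algebras}
\label{sec:iwasawa}

Let $\gamma$ be a topological generator of $\Gamma$, and put $\Gamma_n:=\Gamma/\Gamma^{p^n}$. Let $\cO$ be the ring of integers of a finite unramified extension of $\Q_p$. It will be enlarged finitely many times, so as to contain the roots of unity of order prime to $p$ that occur below. Put
\[
\Lambda:=\cO[[\Gamma]],\qquad \Lambda_n:=\cO[\Gamma_n].
\]
Let $\Lambda_{(p)}$ be the localization of $\Lambda$ at $p\Lambda$, and $\Lh$ its $p$-adic completion. These rings have an endomorphism $\varphi$ that is the Frobenius on $\cO$ and sends $\gamma$ to $\gamma^p$. Their tensor products with $\Zb$ or $\Qb$ are taken over $\cO$. The localizations of the Iwasawa algebra of $\cG=G\times\Gamma$ at the two Ore sets $\mathfrak S\subset\mathfrak S^*$ of \cite{CFKSV} are
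\[
\Lambda_\cO(\cG)_{\mathfrak S}=\Lambda_{(p)}[G],\qquad \Lambda_\cO(\cG)_{\mathfrak S^*}=\mathrm{Frac}(\Lambda)[G].
\]

For $x\in\Lh[P]$ and a representation $\rho$ of $P$, write $\Det_\rho(x):=\det\rho(x)\in\Lh\otimes\Zb$. For $U\in\cU$, let $N_U(x)\in\Lh[U^\ab]$ be the determinant of $x$ acting on the free $\Lh[U^\ab]$-module $\Lh[P]\otimes_{\Lh[U]}\Lh[U^\ab]$. Then
\[
\psi(N_U(x))=\Det_{\Ind_U^P\psi}(x).
\]
We write $\aug$ for augmentation maps of group rings.

\subsection{Normalized \texorpdfstring{$L$}{L}-values}
\label{sec:values}

We regard characters of $\Gamma$ as Dirichlet characters, with the convention $L(E,\chi,s)=\sum a_n\chi(n)n^{-s}$. Let $\tau(\chi)$ be the usual Gauss sum, and $\Phi_{p^j}$ the $p^j$-th cyclotomic polynomial. Put
\[
\omega_n(X):=(-1)^{\lfloor n/2\rfloor+1}\prod_{\substack{1\le j\le n\\ n-j\ \mathrm{odd}}}\Phi_{p^j}(X).
\]
For a sign $\nu$, let $\Xi^\nu$ consist of the trivial character of $\Gamma$ and the characters of order $p^m$ with $m\geq1$ and $(-1)^{m+1}=\nu$. For $\chi\in\Xi^\nu$ of order $p^m>1$, and for the trivial character, define
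\[
e^\nu(\chi,z):=\frac{\tau(\chi)\,z^{m+1}}{\omega_m(\chi(\gamma))},\qquad e^+(1,z):=p-1,\qquad e^-(1,z):=z+z^{-1}.
\]
For a representation $\rho$ of $G$ and $\chi\in\Xi^\nu$, set
\begin{equation}\label{eq:values}
\cL_S^\nu(\rho,\chi):=\det e^\nu\bigl(\chi,\rho(\Fr_p)\bigr)\cdot
\frac{L_S(E,\rho^\vee\otimes\chi^{-1},1)}{\Omega_+^{d^+(\rho)}\Omega_-^{d^-(\rho)}}.
\end{equation}
Here $L_S$ omits the Euler factors in $S$, and $d^\pm(\rho)$ are the multiplicities of $\pm1$ as eigenvalues of complex conjugation. These $L$-functions are entire, by cyclic base change \cite{Lan80}. The number \eqref{eq:values} is multiplicative in direct sums. For $\chi\ne1$ its first factor is the factor $e_p/\omega^\nu$ of \cite{Lei12}.

\subsection{Marks of weighted sets}
\label{sec:marks}

The following variant of the Burnside ring will keep track of all our congruences. Let $R$ be one of $\Lambda_n$, $\Lambda$, $\Lh$. For $U\subset V$ in $\cU$ with $[V:U]=p^j$, let
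\[
\ver^V_U:R[V^\ab]\longrightarrow R[U^\ab]
\]
be the ring homomorphism that is $\varphi^j$ on $R$ and the transfer on $V^\ab$. If $U$ is normal in $V$, then $V/U$ acts on $R[U^\ab]$ by conjugation, and the image of the trace $\Tr_{V/U}$ is an ideal in the ring of invariants.

Let $H\in\cU$. A \emph{weighted $H$-set} is a finite set $X$ with an action of $H/A$, together with weights $w_x\in R[H_x^\ab]$ such that $w_{gx}=gw_xg^{-1}$. Here $H_x$ is the stabilizer of $x$ in $H$. Its \emph{mark} is the family
\[
\Bigl(\sum_{x\in X^U}\ver^{H_x}_U(w_x)\Bigr)_U\ \in\ \mathfrak A_H:=\prod_{A\subset U\subset H}R[U^\ab].
\]
Let $\fB_H(R)\subset\mathfrak A_H$ be the set of all marks.

\begin{lemma}\label{lem:marks}
\emph{(1)} $\fB_H(R)$ is a closed subring of $\mathfrak A_H$, and contains the inverse of each of its elements that is invertible in $\mathfrak A_H$. The map $\fB_H(\Lambda)\to\fB_H(\Lambda_n)$ is surjective.

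\emph{(2)} Let $X$ be a finite $H/A$-set, and let $b_x\in\fB_{H_x}(R)$ satisfy $b_{gx}=gb_xg^{-1}$. Then the family $\bigl(\sum_{x\in X^U}b_{x,U}\bigr)_U$ lies in $\fB_H(R)$.

\emph{(3)} For $\alpha\in R$, the family $(\alpha^{[H:U]})_U$ lies in $\fB_H(R)$.

\emph{(4)} Let $b\in\fB_P(R)$, and let $U,V\in\cU$ with $U$ normal in $V$. Let $\mu$ be the M\"obius function of the lattice of subgroups. Then
\[
\sum_{U\subset U'\subset V}\mu(U'/U)\,\ver^{U'}_U(b_{U'})\ \in\ \Tr_{V/U}R[U^\ab].
\]

\emph{(5)} If $b\in\fB_P(R)$ and $b_P$ is invertible, then every $b_U$ is invertible.
\end{lemma}

\begin{proof}
(1) Taking disjoint unions and products, and changing the signs of the weights, shows that $\fB_H(R)$ is a subring. The marks of one-point sets with weight in $R$ make $\mathfrak A_H$ an $R$-algebra. It is finite because $\varphi$ is finite, and $\fB_H(R)$ is a subalgebra. This gives the closedness and the assertion on inverses. Weights can be lifted from $\Lambda_n$ to $\Lambda$ one orbit at a time.

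(2) For each $x$ in a set of orbit representatives, choose a weighted $H_x$-set with mark $b_x$ and induce it to $H$.

(3) Call $\alpha$ good if the assertion holds for all $H$. By (1), good elements are stable under products, inverses and limits. They are also stable under sums. Indeed, $(\alpha+\beta)^{[H:U]}$ is the sum, over the $U$-stable subsets $J\subset H/A$, of $\alpha^{|U\backslash J|}\beta^{|U\backslash J^c|}$. If $V$ is the stabilizer of $J$, this term is the $[V:U]$-th power of $\alpha^{|V\backslash J|}\beta^{|V\backslash J^c|}$, so (2) applies. An element with $\varphi(\alpha)=\alpha^p$ is good, by using a one-point set. Sums of such elements are dense in $\Lambda_n$ and in $\Lambda$, and $\Lambda_{(p)}$ is dense in $\Lh$.

(4) By M\"obius inversion, as in \cite[Proposition 9]{RW10}, the sum equals $\sum\ver^{P_x}_U(w_x)$, taken over the points $x$ with $P_x\cap V=U$. The group $V/U$ permutes these points freely.

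(5) If $[V:U]=p$, then (4) gives $b_U\equiv\ver^V_U(b_V)$ modulo the maximal ideal of $R[U^\ab]$. Every $U$ is joined to $P$ by a chain of such steps.
\end{proof}

\subsection{Twists with unit \texorpdfstring{$L$}{L}-value}

The next lemma is proved by the method of Stevens \cite{Ste85}.

\begin{lemma}\label{lem:stevens}
Let $\eps$ be a sign, $\ell_0\in S$ and $j\geq3$. There is a Dirichlet character $\xi$ of parity $\eps$ and of order prime to $p$ such that $L_S(E,\xi,1)/\Omega_\eps$ is a unit, and whose conductor is either $\ell_0^j$ or $\ell_0^jq$ for a prime $q\notin S\cup\{p\}$.
\end{lemma}

\begin{proof}
Choose $\xi_0$ of conductor $\ell_0^j$ and of order a power of $\ell_0$. The twist $g=f_S\otimes\xi_0$ is an eigenform on a group $\Gamma_1(N')$, where the prime divisors of $N'$ are the primes of $S$. Put $\{x\}:=[x]_g^{\eps\xi_0(-1)}/\Omega_\eps$. Each of $g$ and $f_S$ is a linear combination of translates of the other, with integral coefficients. So by Theorem~\ref{thm:wiles}(3) and \eqref{eq:integral-symbols}, the numbers $\{x\}$ are integral and one of them is a unit. The congruences below are modulo the maximal ideal of $\Zb$.

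Suppose that $\{a/q\}\equiv0$ for all $a\in\Z$ and all primes $q\equiv-1\pmod{pN'}$. The map $\delta\mapsto\{\delta x\}-\{x\}$ is a homomorphism on $\Gamma_1(N')$. It is independent of $x$ and vanishes on parabolic elements. Multiplying $\delta$ on the right by a lower unipotent element, we can make its lower left entry prime to $p$. Multiplying then by an upper unipotent element, we can make its lower right entry equal to $-q$ with $q$ as above, by Dirichlet's theorem. Taking $x=0$, we see that the homomorphism is congruent to zero. Thus the residue of $\{x\}$ depends only on the class of the cusp $x$ modulo $\Gamma_1(N')$. Applying $T_\ell$ gives $a_\ell\equiv1+\ell$ for all primes $\ell\equiv1\pmod{N'}$. By Chebotarev's theorem this contradicts \eqref{eq:minus-one}.

So some $\{a/q\}$ is a unit. If $\{0\}$ is a unit, take $\xi=\xi_0$. Otherwise, since $p\nmid q-1$, there is a character $\xi_1$ modulo $q$ for which $\sum_{a\in(\Z/q)^\times}\xi_1(a)^{-1}\{a/q\}$ is a unit. For $\xi_1=1$ this sum is an integral multiple of $\{0\}$, by the Hecke relation at $q$. Hence $\xi_1\neq1$. The sum vanishes unless $\xi_0\xi_1$ has parity $\eps$, and it then equals $\tau(\xi_1^{-1})L_S(E,\xi_0\xi_1,1)/\Omega_\eps$. Take $\xi=\xi_0\xi_1$.
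\end{proof}

\section{Cohomology of Hilbert modular varieties}
\label{sec:hilbert}

\noindent
In Sections~\ref{sec:hilbert}--\ref{sec:intersection}, when $U\in\cU$ is given we write $k=F_U$ and $d=[k:\Q]$.

\subsection{Ad\`elic notation}
\label{sec:adelic}

Let $O_k$ and $\fd_k$ be the ring of integers and the different of $k$. A subscript $S$ denotes the product of the completions at the places above $S$. Let $\mathbf e$ be the character of $\A_\Q/\Q$ with archimedean component $e^{2\pi ix}$, and put $\mathbf e_k:=\mathbf e\circ\Tr_{k/\Q}$. Let
\[
\rec_U:k^\times\backslash\A_k^\times\longrightarrow U^\ab\times\Delta\times\Gamma
\]
be the reciprocity map, normalized so that uniformizers go to the \emph{inverses} of Frobenius elements. Its restriction to $O_{k,w}^\times=\Z_p^\times$, for $w\mid p$, is then the natural projection to $\Gamma$. For an integer $m$, let $C_U(m)$ be the group of $t\in\widehat O_k^\times$ with $t\equiv1\pmod m$.

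We use three positive integers $M_0\mid M_1\mid M_2$, each having $S$ as its set of prime divisors. We require that $\ell^2\mid M_0$ for $\ell\in S$, and that $\rec_U$ be trivial on $1+M_0O_{k,S}$ for every $U$. The integer $M_1$, and after it $M_2$, is taken sufficiently divisible. Only finitely many conditions will be imposed on them, and none depends on the integer $n$ of Section~\ref{sec:cycles}.

\subsection{The varieties}

Let $K_U$ be the kernel of $\PGL_2(\widehat O_k)\to\PGL_2(O_k/M_1)$, and put
\[
Y_U:=\PGL_2(k)\backslash\bigl((\C\smallsetminus\R)^d\times\PGL_2(\A_{k,f})/K_U\bigr).
\]
The group $\PGL_2(k)$ acts freely, so $Y_U$ is a complex manifold. Note that $K_U=K_A\cap\PGL_2(\A_{k,f})$. The group $\{\pm1\}^d$ acts on $Y_U$ by conjugating the complex coordinates. We write
\[
h(t):=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad u(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \bar u(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
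\]

\subsection{Cusp forms}

Let $\pi_U$ be the base change to $\PGL_2(\A_k)$ of the automorphic representation of $f$ \cite{Lan80}. It is cuspidal of parallel weight two. Let $W$ be a $K_U$-fixed vector in the $\mathbf e_k$-Whittaker model of its finite part. Then $W=W_S\otimes\bigotimes_v W_v^\circ$, where $v$ runs over the finite places not above $S$, and
\[
\sum_{j\ge0}W_v^\circ(h(\varpi_v^j))\,|\varpi_v|^{js}=L_v(E/k,s+1).
\]
The vector $W$ defines a holomorphic $d$-form on $Y_U$, namely
\[
\sff_W(z,g):=\sum_{\alpha\in k^\times,\ \alpha\,\mathrm{Im}(z)\gg0}W(h(\alpha)g)\,e^{2\pi i\Tr(\alpha z)}\bigwedge_{v\mid\infty}2\pi i\,\alpha_v\,dz_v.
\]
For a character $\boldsymbol\eps$ of $\{\pm1\}^d$, let $\sff_W^{\boldsymbol\eps}$ be the projection of $\sff_W$ to the $\boldsymbol\eps$-eigenspace. If all components of $\boldsymbol\eps$ are equal to $\eps$, we write $\sff_W^\eps$. These forms decrease rapidly and define classes in $H^d_c(Y_U,\C)$. They span the $\pi_U$-isotypic part of the cuspidal cohomology, which injects into $H^d(Y_U,\C)$ \cite{Har87}.

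For $U=P$, let $W_0$ be the vector corresponding to $f$. By \eqref{eq:integral-symbols}, the form $\sff^\eps_{W_0}/\Omega_\eps$ and its translates under $\PGL_2(\A_{\Q,f})$ have periods in $\Z_{(p)}$ along all paths between cusps.

\subsection{Toric cycles}

Let $g\in\PGL_2(\A_{k,f})$, and let $C\subset\widehat O_k^\times$ be an open subgroup with $g^{-1}h(C)g\subset K_U$. Orient the $d$-manifold $k^\times\backslash\A_k^\times/C$ by $\bigwedge_v dt_v/t_v$. The map
\[
k^\times\backslash\A_k^\times/C\longrightarrow Y_U,\qquad t\longmapsto(it_\infty,h(t_f)g)
\]
is a proper immersion. Together with a locally constant function $\alpha$ on its source, with values in some ring, it defines a Borel--Moore $d$-cycle $\langle g,C,\alpha\rangle$ with coefficients in that ring.

\begin{lemma}\label{lem:mellin}
Let $\Psi$ be a Hecke character of $k$ of finite order, trivial on $C$, whose sign at every real place is $\eps$. The integral of $\sff_W^{\boldsymbol\eps}$ over $\langle g,C,\Psi\rangle$ vanishes unless $\boldsymbol\eps=(\eps,\dots,\eps)$. In that case it is the value at $s=0$ of the analytic continuation of
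\[
-\int_{\A_{k,f}^\times}W(h(t)g)\,\Psi(t)\,|t|^s\,d^\times t,\qquad \mathrm{vol}(C)=1.
\]
\end{lemma}

\begin{proof}
Conjugation of the coordinate at $v$ corresponds to $t_v\mapsto-t_v$. This preserves the orientation and multiplies $\Psi$ by $\eps$. The first assertion follows, and for the second we may replace $\sff_W^\eps$ by $\sff_W$. Insert $|t|^s$ and unfold the Fourier expansion. At $s=0$ each real place contributes $-\int_0^\infty2\pi e^{-2\pi y}\,dy=-1$, and $d$ is odd.
\end{proof}

\section{The signed cycles}
\label{sec:cycles}

\noindent
Fix a sign $\nu$, an integer $n\geq1$ with $(-1)^{n+1}=\nu$, and a character $\eta$ of $\Delta$ of parity $\eps$.

\subsection{Auxiliary characters}

We need Hecke characters that separate the places above $p$. The global units obstruct their existence, and we remove the obstruction by allowing ramification at auxiliary primes.

\begin{lemma}\label{lem:kappa}
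There is a finite set $Q$ of primes $q\notin S\cup\{p\}$, each split completely in $F(\mu_{p^{n+1}})$ and with $a_q\not\equiv2\pmod p$, and there are continuous homomorphisms $\kappa_w:F_A^\times\backslash\A_{F_A}^\times\to\Gamma_n$, indexed by the places $w\mid p$ of $F_A$, such that:
\begin{itemize}
\item[(1)] $\kappa_w$ is unramified outside $w$ and the places above $Q$;
\item[(2)] the restriction of $\kappa_w$ to $O_{F_A,w}^\times=\Z_p^\times$ is the natural projection;
\item[(3)] $\kappa_{gw}(gt)=\kappa_w(t)$ for $g\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $P/A$ permutes the places above $p$ simply transitively, it suffices to construct one $\kappa_w$ with (1) and (2). Let $\mathcal V\subset F_A^\times/p^n$ be the finite group of classes whose valuations are all divisible by $p^n$. It maps to $\widehat O_{F_A}^\times/p^n$, and its image is the kernel of
\[
\widehat O_{F_A}^\times/p^n\longrightarrow\bigl(F_A^\times\backslash\A_{F_A}^\times\bigr)/p^n.
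\]
The group $\Gamma_n$ is an injective $\Z/p^n$-module. So it is enough to find $Q$ such that $\mathcal V$ injects into $\prod_{v\mid Q}O_{F_A,v}^\times/p^n$. We can then choose a character of the latter group that cancels the character in (2) on $\mathcal V$, and extend the product to the id\`ele class group.

Put $F'=F(\mu_{p^{n+1}})$, and let $x\in\mathcal V$ be non-trivial. The group $\Gal(F'/F_A)$ has a central element acting by $-1$ on $\mu_{p^n}$, so $H^1(F'/F_A,\mu_{p^n})=0$. Hence the Kummer character of $x$ is non-trivial on some $\sigma\in G_{F'}$. By \eqref{eq:minus-one} there is $\sigma_0\in G_{F'}$ with $\bar r_E(\sigma_0)=-1$. The Kummer character takes the same value on $\sigma$ and $\sigma\sigma_0^{p^n}$, and on one of them $\bar r_E$ has trace different from $2$. Chebotarev's theorem now gives a prime $q$ as in the statement, and a place above it at which $x$ is not a $p^n$-th power. Take one such $q$ for each $x$.
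\end{proof}

If $w\mid p$ is a place of $k$, we also write $\kappa_w$ for the restriction to $\A_k^\times$ of the character attached to a place of $F_A$ above $w$. By (3), the choice of this place does not matter. Properties (1) and (2) continue to hold.

\subsection{Definition of the cycles}

Put $\widetilde\omega_n(X):=(X^{p^n}-1)/\omega_n(X)$ and $c_Q:=\prod_{q\in Q}(a_q-2)\in\Z_p^\times$. Define a function $B:\Gamma_n\to\Z_p[\Gamma_n]$ by the identity of polynomials in $Z$
\begin{equation}\label{eq:B}
\sum_{j=0}^{p^n-1}B(\gamma^{-j})Z^j=c_Q^{-1}\,\frac{\widetilde\omega_n(\gamma Z)-\widetilde\omega_n(\gamma)}{Z-1}.
\end{equation}
Let $\rec_U^\eta(t)\in\Lambda_n[U^\ab]$ be obtained from $\rec_U(t)$ by applying $\eta$ to its $\Delta$-component, and put
\[
\alpha_U(t):=\rec_U^\eta(t)\prod_{w\mid p}B(\kappa_w(t)),
\]
where $w$ runs over the places of $k$. Let $g_n\in\PGL_2(\A_{\Q,f})$ have component $u(1)h(p^{n+1})$ at $p$, component $u(1/q)$ at each $q\in Q$, and component $1$ elsewhere. Put $\cN_U:=M_0^{-1}\fd_{k,S}^{-1}/M_1O_{k,S}$. The \emph{signed cycle} is
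\[
\mathbf a_{U,n}:=\sum_{x\in\cN_U}\mathbf e_k(-x)\,\Bigl\langle g_nu(x),\ C_U\bigl(M_2p^{n+1}\textstyle\prod_{q\in Q}q\bigr),\ \alpha_U\Bigr\rangle.
\]
Its coefficients lie in $\Lambda_n[U^\ab]$.

\subsection{Their periods}

For $W$ as in Section~\ref{sec:hilbert}, put
\[
c(W):=-\Omega_\eps^d\,|\cN_U|\int_{1+M_0O_{k,S}}W_S(h(t))\,d^\times t,\qquad\mathrm{vol}(1+M_2O_{k,S})=1.
\]
This number does not depend on $n$ or $\nu$, and depends on $\eta$ only through its parity.

\begin{proposition}\label{prop:periods}
Let $\psi$ be a character of $U^\ab$, and let $\chi\in\Xi^\nu$ have order at most $p^n$. Then
\[
(\psi\chi)\Bigl(\int_{\mathbf a_{U,n}}\sff_W^\eps\Bigr)=c(W)\,\cL_S^\nu(\Ind_U^P\psi\otimes\eta,\chi).
\]
The other forms $\sff_W^{\boldsymbol\eps}$ have integral zero over $\mathbf a_{U,n}$.
\end{proposition}

\begin{proof}
Put $\zeta=\chi(\gamma)$, which is a root of $\widetilde\omega_n$. Expand $\chi\circ B=\sum_{\chi'}\widehat B(\chi')\chi'$ in characters of $\Gamma_n$. Substituting $Z=\chi'(\gamma)$ in \eqref{eq:B} gives
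\[
\widehat B(1)=\frac{\zeta\,\widetilde\omega_n'(\zeta)}{c_Q\,p^n}=\frac1{c_Q\,\omega_n(\zeta)},\qquad
\widehat B(\chi')=\frac{\widetilde\omega_n(\chi\chi'(\gamma))}{c_Q\,p^n(\chi'(\gamma)-1)}\quad(\chi'\ne1).
\]
So for $\chi'\neq1$ we have $\widehat B(\chi')=0$, unless $\chi\chi'$ has order $p^m>1$ with $n-m$ odd. With $\Psi:=(\psi\eta\chi)\circ\rec_U$ we obtain
\begin{equation}\label{eq:expand}
(\psi\chi)\circ\alpha_U=\sum_{(\chi_w)_{w\mid p}}\Bigl(\prod_w\widehat B(\chi_w)\Bigr)\,\Psi\prod_w(\chi_w\circ\kappa_w).
\end{equation}
Each Hecke character on the right has sign $\eps$ at all real places, and restricts to $\chi\chi_w$ on $O_{k,w}^\times$. We apply Lemma~\ref{lem:mellin} to it, which gives the last assertion. It remains to compute the local integrals.

\smallskip
\emph{Places $w\mid p$.} Here $W_w^\circ(h(p^j))=a_{p^j}p^{-j}$, where $a_{p^j}=(-p)^{j/2}$ for even $j\geq0$ and $a_{p^j}=0$ for odd $j$. For a character $\Psi'$ of $\Q_p^\times$ with $\Psi'(p)=z^{-1}$, the local integral is
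\[
I_w=\int_{\Q_p^\times}\mathbf e(t)\,W_w^\circ(h(tp^{n+1}))\,\Psi'(t)|t|^s\,d^\times t,\qquad\mathrm{vol}(1+p^{n+1}\Z_p)=1.
\]
Suppose that $\Psi'$ restricts on $\Z_p^\times$ to a character $\chi''$ of $\Gamma_n$ of order $p^m>1$. Only $\ord_p(t)=-m-1$ contributes, and
\[
I_w=a_{p^{n-m}}\,\tau(\chi'')\,z^{m+1}p^{(m+1)s}.
\]
This vanishes identically if $n-m$ is odd. Hence only the term of \eqref{eq:expand} with all $\chi_w=1$ contributes. For that term $z=z_w:=\psi\eta(\Fr_w)$. If $\chi$ has order $p^m>1$, we use $\omega_n(\zeta)=a_{p^{n-m}}\omega_m(\zeta)$. If $\chi=1$, we use $\omega_n(1)=-(-p)^{\lfloor n/2\rfloor}$ and, with $L_w=(1+p^{-1}z^{-2})^{-1}$,
\[
I_w|_{s=0}=p^n\Bigl(-zW_w^\circ(h(p^n))+(p-1)\sum_{j\ge0}z^{-j}W_w^\circ(h(p^{n+1+j}))\Bigr)=\omega_n(1)\,e^\nu(1,z)\,L_w.
\]
In both cases, the value of $I_w$ at $s=0$ is $\omega_n(\zeta)e^\nu(\chi,z_w)$ times the Euler factor at $w$.

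\smallskip
\emph{Places $v\mid q$ with $q\in Q$.} The character $\Psi_v$ is trivial. With $L_v=(1-a_qq^{-1}+q^{-1})^{-1}$, the integral at $s=0$ is
\[
-1+(q-1)(L_v-1)=(a_q-2)L_v.
\]

\smallskip
\emph{Places above $S$.} The sum $\sum_{x\in\cN_U}\mathbf e_k(-x)W_S(h(t)u(x))$ equals $|\cN_U|\,W_S(h(t))$ if $t\in1+M_0O_{k,S}$, and vanishes otherwise. The character $\Psi$ is trivial on this group.

\smallskip
The remaining places give Euler factors. There are $d$ places above $p$ and above each $q$, so $\widehat B(1)^d$ cancels the factors $\omega_n(\zeta)$ and $a_q-2$. Finally, the $z_w$ are the eigenvalues of $\Fr_p$ on $\Ind_U^P\psi\otimes\eta$, and complex conjugation acts on this representation by $\eps$. The formula now follows from the inductivity of $L$-functions.
\end{proof}

\begin{corollary}\label{cor:bounded}
There is a unique element $\theta_U=\theta^\nu_{U,\eta,S}\in\Lambda[U^\ab]\otimes\Qb$ such that
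\[
(\psi\chi)(\theta_U)=\cL_S^\nu(\Ind_U^P\psi\otimes\eta,\chi)
\]
for all characters $\psi$ of $U^\ab$ and all $\chi\in\Xi^\nu$. Moreover $\theta_P\in\Lambda[P^\ab]$.
\end{corollary}

\begin{proof}
Uniqueness holds because $\Xi^\nu$ is infinite. By the theory of the Kirillov model, there is a $W$ with $c(W)\neq0$ once $M_1$ is sufficiently divisible. The periods of $\sff_W^\eps$ over integral Borel--Moore cycles form a finitely generated group. Hence the elements $c(W)^{-1}\int_{\mathbf a_{U,n}}\sff_W^\eps$ have lifts to a fixed compact submodule of $\Lambda[U^\ab]\otimes\Qb$. Any limit point as $n\to\infty$ has the required property. For $U=P$ take $W=W_0$, and note that $c(W_0)/\Omega_\eps\in\Z_{(p)}^\times$.
\end{proof}

We put
\[
L_\eta^\nu:=\aug(\theta_P)\in\Lambda,
\]
and write $\mu^\nu(\eta)$ for its $\mu$-invariant. Up to a unit, $L_\eta^\nu$ is Pollack's signed function for the twist of $E$ by $\eta^{-1}$, multiplied by the Euler polynomials at $S$. These polynomials are not divisible by $p$ in $\Lambda$. So $\mu^\nu(\eta)$ is independent of $S$, and is the $\mu$-invariant of Pollack's function.

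\section{Intersection numbers under Galois automorphisms}
\label{sec:intersection}

\noindent
Fix a sign $\eps$. In this section we make the following assumption, to which we shall reduce in Section~\ref{sec:main}.
\begin{itemize}
\item[$(*)$] There are a prime $\ell_0\in S$ and a Dirichlet character $\xi$, of order prime to $p$ and of parity $-\eps$, such that the conductor of $\xi$ divides $\ell_0M_0$ but not $M_0$, and $L_S(E,\xi,1)/\Omega_{-\eps}$ is a unit.
\end{itemize}

\subsection{A second cycle}
\label{sec:second}

Regard $\xi$ as the Hecke character that sends a uniformizer at $\ell\notin S$ to $\xi(\ell)$. Its restriction to $1+M_0\Z_S$ is $1+s\mapsto\mathbf e(x_1s_{\ell_0})$, for some $x_1\in\Q_{\ell_0}$ that does not lie in $M_0^{-1}\Z_{\ell_0}$. Put
\[
W_1:=M_0^{-1}\sum_{x\in M_0^{-1}\Z_S/\Z_S}\mathbf e(x)\,\pi_P(u(x))W_0,\qquad \sff_1:=\sff_{W_1}^{-\eps}/\Omega_{-\eps}.
\]
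Then $t\mapsto W_{1,S}(h(t))$ is the characteristic function of $-1+M_0\Z_S$, and the periods of $\sff_1$ between cusps lie in $\cO$. Choose $y_1\in\Q_{\ell_0}^\times$ so small that $\bar u(y_1)$ fixes $\pi_P(u(x_1))W_1$ and $x_1+y_1^{-1}\notin M_0^{-1}\Z_{\ell_0}$. Put $g':=\bar u(y_1)u(x_1)\in\PGL_2(\Q_{\ell_0})$, and define
\[
\mathbf b_U:=\langle g',\,C_U(M_2),\,\xi\circ\Nm_{k/\Q}\rangle.
\]
We take $M_1$ divisible by $N_S$, and such that $K_P$ fixes $W_1$.

\begin{lemma}\label{lem:b-unit}
The period $\int_{\mathbf b_P}\sff_1$ is a unit.
\end{lemma}

\begin{proof}
For $t\in\Q_S^\times$ we have $W_{1,S}(h(t)g')=\mathbf e(x_1t_{\ell_0})W_{1,S}(h(t))$. The function $\mathbf e(x_1t_{\ell_0})\xi(t)$ is constant on $-1+M_0\Z_S$. By Lemma~\ref{lem:mellin}, the period is a root of unity times $(M_2/M_0)L_S(E,\xi,1)/\Omega_{-\eps}$.
\end{proof}

The element $g'$ keeps the two cycles apart at infinity. To see this, first note that
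\begin{equation}\label{eq:different}
\fd_{F_A,S}^{-1}\cap k_S=\fd_{k,S}^{-1},
\end{equation}
since $[F_A:k]$ is invertible in $\Z_S$, so that the trace $O_{F_A,S}\to O_{k,S}$ is surjective.

Let $\overline Y_U$ be the Borel--Serre compactification. A component of its boundary is represented by a cusp $c\in\mathbb P^1(k)$, a component of $(\C\smallsetminus\R)^d$, and a coset $gK_U$. The $K_U$-orbit of $g_{\ell_0}^{-1}c$ in $\mathbb P^1(k\otimes\Q_{\ell_0})$ depends only on the boundary component. Let $\partial_1$ be the union of the components for which this orbit meets the compact set
\[
\{\infty\}\cup M_0^{-1}\fd_{k,\ell_0}^{-1},
\]
and let $\partial_2$ be the rest of the boundary. The ends of $\langle g,C,\alpha\rangle$ have the orbits of $g_{\ell_0}^{-1}0$ and $g_{\ell_0}^{-1}\infty$ as their invariants. Thus $\mathbf a_{U,n}$ ends in $\partial_1$. For $\mathbf b_U$ the two points are $-x_1$ and $-x_1-y_1^{-1}$. By \eqref{eq:different} they lie outside the compact set. So $\mathbf b_U$ ends in $\partial_2$ when $M_1$ is sufficiently divisible, as we now assume.

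By Lefschetz duality we identify
\[
\cH_U:=H^d(\overline Y_U,\partial_1;\Q_p)=H_d(\overline Y_U,\partial_2;\Q_p).
\]
After extension of scalars this space contains the class of $\mathbf b_U$, and its elements can be evaluated on $\mathbf a_{U,n}$. We denote this evaluation by a dot. The sign of the duality is chosen so that a transverse intersection of two products of $d$ curves counts as the product of the $d$ planar intersection signs. The Hecke correspondences $T_v$, for $v$ not above $S$, are symmetric and respect $\partial_1$ and $\partial_2$. Hence they act on $\cH_U$.

\subsection{Fixed points}

Let $\cP$ be the set of primes of $F_A$ lying above primes $\ell\notin S\cup\{p\}$ that split completely in $F_A$. The group $P/A$ acts freely on $\cP$, and $U\backslash\cP$ is a set of primes of $k$. For a $U$-invariant function $\fn:\cP\to\Z_{\geq0}$ with finite support, put
\[
T_U^\fn:=\prod_{v\in U\backslash\cP}T_v^{\fn(v)}.
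\]

\begin{proposition}\label{prop:fixed}
Let $\nu$, $n$, $\eta$ be as in Section~\ref{sec:cycles}, and let $\fn$ be invariant under $H\in\cU$. Then
\[
\bigl(\mathbf a_{U,n}\cdot T_U^\fn\mathbf b_U\bigr)_{A\subset U\subset H}\ \in\ \fB_H(\Lambda_n).
\]
\end{proposition}

\begin{proof}
Let $C_U$ and $C_U'$ be the groups of id\`eles that occur in $\mathbf a_{U,n}$ and $\mathbf b_U$. Given two points of $\PGL_2(\A_{k,f})/K_U$ that agree outside the support of $\fn$, an \emph{$\fn$-walk} between them is a choice, for each $v$ in that support, of a walk of length $\fn(v)$ between their components in the Bruhat--Tits tree at $v$. Backtracking is allowed. Let $\widetilde\cX_U$ be the set of tuples $(x,\delta,t,t',\mathbf w)$, where
\[
x\in\cN_U,\quad\delta\in\PGL_2(k),\quad t\in\A_k^\times/C_U,\quad t'\in\A_k^\times/C_U',\quad \delta(it'_\infty)=it_\infty,
\]
and $\mathbf w$ is an $\fn$-walk from $\delta h(t'_f)g'K_U$ to $h(t_f)g_nu(x)K_U$. The group $k^\times\times k^\times$ acts freely on this set, by
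\[
(\beta,\beta')(x,\delta,t,t',\mathbf w)=\bigl(x,\ h(\beta)\delta h(\beta')^{-1},\ \beta t,\ \beta't',\ h(\beta)\mathbf w\bigr).
\]
The quotient $\cX_U$ is the fibre product over $Y_U$ of the manifolds that parametrize $\mathbf a_{U,n}$ and $T_U^\fn\mathbf b_U$.

For any such tuple, $\delta0$ and $\delta\infty$ lie outside $\{0,\infty\}$. Otherwise the component at $\ell_0$ would show that an end of $\mathbf b_U$ lies in $\partial_1$. So at every real place the two geodesics are distinct, and the intersection is transverse. It is compact because the cycles end in disjoint parts of the boundary. Thus $\cX_U$ is finite, and $\mathbf a_{U,n}\cdot T_U^\fn\mathbf b_U$ is the sum over $\cX_U$ of
\begin{equation}\label{eq:weight}
\Bigl(\mathbf e_k(-x)\,\xi(\Nm_{k/\Q}t')\,\rec_U^\eta(t)\Bigr)\cdot\Bigl(\prod_{v\mid\infty}s_v\prod_{w\mid p}B(\kappa_w(t))\Bigr),
\end{equation}
where $s_v=\pm1$ is the sign with which the geodesics meet at $v$.

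The elements $g_n$ and $g'$ are defined over $\Q$. So $H/A$ acts on $\widetilde\cX_A$ and on $\cX_A$ through automorphisms of $F_A$. We claim that
\begin{equation}\label{eq:fixed}
\cX_A^U=\cX_U.
\end{equation}
Indeed, $\cN_A^U=\cN_U$ by \eqref{eq:different}, since taking invariants under a $p$-group is exact on $\Z_S$-modules. The groups $C_A$ and $C_A'$ have trivial $H^1$ for $U/A$, because their factors are pro-$\ell$ at $\ell\in S$, induced at $p$ and at $Q$, and unit groups of unramified extensions elsewhere. Hence $(\A_{F_A}^\times/C_A)^U=\A_k^\times/C_U$, and likewise for $C'$. A $U$-invariant family of walks indexed by $\cP$ is a family indexed by $U\backslash\cP$. As $K_U=K_A\cap\PGL_2(\A_{k,f})$, we obtain $\widetilde\cX_A^U=\widetilde\cX_U$. Since $F_A^\times\times F_A^\times$ acts freely, Hilbert's Theorem 90 gives \eqref{eq:fixed}.

Now take a point of $\cX_A$ with stabilizer $V\subset H$, and represent it by a tuple over $F_V$. Let $U\subset V$. The first factor of \eqref{eq:weight} over $F_U$ is the image under $\ver_U^V$ of the first factor over $F_V$. This is because the inclusion of id\`eles corresponds to the transfer, and $\varphi$ is the $p$-th power map on $\Gamma_n$ and on roots of unity of order prime to $p$. The second factor over $F_U$ is the $[V:U]$-th power of the second factor over $F_V$, because $p$ and $\infty$ split completely. By Lemma~\ref{lem:marks}(1) and (3), the contributions of the point form an element of $\fB_V(\Lambda_n)$. These elements are compatible with conjugation, by Lemma~\ref{lem:kappa}(3). We conclude by Lemma~\ref{lem:marks}(2).
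\end{proof}

\subsection{The Hecke algebra}

For $\fl\in\cP$, let $T_\fl$ act on $\cH_U$ as the Hecke operator at the prime of $k$ below $\fl$. Let $\T$ be the $\Z_p$-algebra of endomorphisms of $\bigoplus_{U\in\cU}\cH_U$ generated by all the $T_\fl$. It preserves a lattice, so it is finite over $\Z_p$. An element $g\in P$ induces isomorphisms $Y_U\cong Y_{gUg^{-1}}$ that respect $\partial_1$. Hence $P$ acts on $\T$, with $gT_\fl=T_{g\fl}$. Let $\lambda:\T\to\Z_p$ be the character with $\lambda(T_\fl)=a_\ell$ for $\fl\mid\ell$. Put
\[
\fm:=(p,\ker\lambda),\qquad\overline\T:=\T_\fm/(gT-T: g\in P,\ T\in\T).
\]

\begin{lemma}\label{lem:hecke}
\emph{(1)} Every class in $\cH_U\otimes\Qb$ that is killed by $\ker\lambda$ is a sum of classes $\sff_W^{\boldsymbol\eps}$.

\emph{(2)} There is a surjection $\mathbf R_S\to\overline\T$ whose composite with $\lambda$ classifies $r_E$.
\end{lemma}

\begin{proof}
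The systems of Hecke eigenvalues in the boundary cohomology, and in the non-cuspidal part of $H^d(Y_U,\C)$, belong to reducible Galois representations \cite{Har87}. The set $\cP$ has density one in $F_A$, and $\bar r_E|_{G_{F_A}}$ is absolutely irreducible. So the localization of $\cH_U$ at $\fm$ is cuspidal, and $\T_\fm$ is reduced. Let $\pi'$ be a cuspidal representation that contributes to this localization. Its Galois representation $r_{\pi'}$ has cyclotomic determinant and is unramified outside $S\cup\{p\}$. It is flat above $p$: since $d$ is odd, it occurs in the Jacobian of a Shimura curve of level prime to $p$ \cite{Car86}.

(1) If $\T$ acts on $\pi'$ through $\lambda$, then $r_{\pi'}$ and $r_E$ are isomorphic on $G_{F_A}$. So on $G_k$ they differ by a character of $\Gal(F_A/k)$. This character has odd order and, by comparing determinants, trivial square. Hence $\pi'=\pi_U$ by strong multiplicity one.

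(2) By \cite[Th\'eor\`eme 2]{Car94} there is a lift $G_{F_A}\to\GL_2(\T_\fm)$ of $\bar r_E$ with trace $T_\fl$ at $\Fr_\fl$. It inherits the properties of the $r_{\pi'}$ listed above. Let $r$ be its reduction to $\overline\T$. For $\sigma\in G_\Q$, the representation $r$ and its conjugate by $\sigma$ have the same trace. By \cite[Th\'eor\`eme 1]{Car94}, there is a matrix $A_\sigma$, unique up to scalars, with $r(\sigma g\sigma^{-1})=A_\sigma r(g)A_\sigma^{-1}$. Since $p$ is odd, exactly one choice of $A_\sigma$ lifts $\bar r_E(\sigma)$ and has cyclotomic determinant. By uniqueness, $\sigma\mapsto A_\sigma$ is a representation of $G_\Q$ extending $r$. It is unramified outside $S\cup\{p\}$ and flat at $p$, because $F_A$ is unramified outside $S$ and split at $p$. It therefore defines a map $\mathbf R_S\to\overline\T$, whose image contains every $T_\fl$. The same uniqueness shows that its specialization at $\lambda$ is $r_E$.
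\end{proof}

\subsection{An equivariant determinant}

\begin{proposition}\label{prop:det}
There are Hecke operators $t_U$, for $U\in\cU$, with the following properties.
\begin{itemize}
\item[(1)] $t_U\cH_U$ is killed by $\ker\lambda$.
\item[(2)] $\lambda(t_P)$ divides $\#(\wp/\wp^2)$ in $\Z_p$.
\item[(3)] There are a finite $P/A$-set $\mathcal T$, elements $m_\tau\in\Z_p$ and functions $\fn_\tau$, for $\tau\in\mathcal T$, with $m_{g\tau}=m_\tau$ and $\fn_{g\tau}=g\fn_\tau$, such that
\[
t_U=\sum_{\tau\in\mathcal T^U}m_\tau^{[P_\tau:U]}\,T_U^{\fn_\tau},\quad U\in\cU.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Choose a finite $P$-stable set $\cP_0\subset\cP$ whose Hecke operators generate $\T$, and let $\fl_1,\dots,\fl_s$ represent its orbits. Let $I$ be the kernel of
\[
\Z_p[X_\fl:\fl\in\cP_0]\longrightarrow\T,\qquad X_\fl\longmapsto T_\fl-\lambda(T_\fl).
\]
It is stable under $P$, and its elements have no constant term. Identifying the variables in each orbit gives an ideal $\overline I\subset\Z_p[X_1,\dots,X_s]$. The linear parts of the elements of $\overline I$ form a submodule of $\Z_p^s$, and the quotient is the cotangent module of $\overline\T$ at $\lambda$. By Lemma~\ref{lem:hecke}(2) and Theorem~\ref{thm:wiles}(1), this is a quotient of $\wp/\wp^2$. So we can choose $R_1,\dots,R_s\in I$ whose images in $\overline I$ have linear parts with determinant dividing $\#(\wp/\wp^2)$.

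Write $R_i=\sum_{\fl'}M_{\fl_i,\fl'}X_{\fl'}$. Since $P/A$ acts freely on $\cP_0$, these polynomials extend to a matrix $(M_{\fl,\fl'})$ with $M_{g\fl,g\fl'}=gM_{\fl,\fl'}$. Every row of it gives an element $\sum_{\fl'}M_{\fl,\fl'}X_{\fl'}$ of $I$. For $U\in\cU$, identify the variables in each $U$-orbit and put
\[
M_U:=\Bigl(\sum_{\fl'\in v'}M_{\fl,\fl'}\Bigr)_{v,v'\in U\backslash\cP_0},\qquad t_U:=\det M_U,
\]
where $\fl$ is any element of the orbit $v$. On $\cH_U$ the matrix $M_U$ kills the column vector $(X_v)_v$. Cramer's rule gives (1), and (2) holds by the choice of the $R_i$.

For (3), write $M_{\fl,\fl'}=\sum_\fn m(\fl,\fl',\fn)T^\fn$ as a polynomial in the variables $X_\fl+\lambda(T_\fl)$. Let $\mathcal T$ be the set of pairs $\tau=(\sigma,(\fn_\fl)_{\fl\in\cP_0})$, where $\sigma$ is a permutation of $\cP_0$ and $m(\fl,\sigma\fl,\fn_\fl)\neq0$ for all $\fl$. The group $P/A$ acts on it by transport of structure. A term in the expansion of $\det M_U$ consists of a permutation $\bar\sigma$ of $U\backslash\cP_0$ and, for a representative $\fl$ of each orbit $v$, an element $\fl'\in\bar\sigma v$ and a monomial of $M_{\fl,\fl'}$. Such a term is the same as an element of $\mathcal T^U$. We have $\sgn\bar\sigma=\sgn\sigma$ because $U/A$ has odd order. Put
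\[
m_\tau:=\sgn(\sigma)\prod_{\fl\in P_\tau\backslash\cP_0}m(\fl,\sigma\fl,\fn_\fl),\qquad\fn_\tau:=\sum_{\fl\in\cP_0}\fn_\fl.
\]
The coefficient of the term is then $m_\tau^{[P_\tau:U]}$. The exponent of $T_{v'}$ in it is $\sum_{\fl\in U\backslash\cP_0}\sum_{\fl'\in v'}\fn_\fl(\fl')$. By $U$-invariance this is the value of $\fn_\tau$ at any element of $v'$.
\end{proof}

By Proposition~\ref{prop:det}(1) and Lemma~\ref{lem:hecke}(1), the component of $t_U\mathbf b_U$ of constant sign $\eps$ has the form $\sff^\eps_{W_U}$. We define
\[
c_U:=c(W_U)\in\Qb.
\]
At this point we do not know that $c_U\neq0$. What matters is that it is independent of $\nu$ and $\eta$.

\begin{corollary}\label{cor:marks}
For each sign $\nu$ and each character $\eta$ of $\Delta$ of parity $\eps$, we have $(c_U\theta^\nu_{U,\eta,S})_U\in\fB_P(\Lambda)$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:fixed} and~\ref{prop:det}(3) and Lemma~\ref{lem:marks}, the family $(\mathbf a_{U,n}\cdot t_U\mathbf b_U)_U$ lies in $\fB_P(\Lambda_n)$. Lift it to the compact ring $\fB_P(\Lambda)$, and take a limit point as $n\to\infty$ with $(-1)^{n+1}=\nu$. By Proposition~\ref{prop:periods}, the limit has the same value as $c_U\theta_U$ at each $\psi\chi$ with $\chi\in\Xi^\nu$.
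\end{proof}

\subsection{The constant over \texorpdfstring{$\Q$}{Q}}

\begin{proposition}\label{prop:constant}
We have $\ord_p(c_P)\leq0$.
\end{proposition}

\begin{proof}
By Poincar\'e duality, $(W,W')\mapsto\int_{Y_P}\sff_W^\eps\wedge\sff_{W'}^{-\eps}$ is the restriction of a non-zero invariant bilinear form on the finite part of $\pi_P$. Such a form is unique up to a scalar. In the Kirillov model at $S$ it is given by $\int W_S(h(t))W'_S(h(-t))\,d^\times t$, when one of the two functions has compact support \cite[\S\,2]{JL70}. Taking $W'=W_1$, we find a constant $c_0$ such that
\begin{equation}\label{eq:cup}
c(W)=c_0\int_{Y_P}\sff_W^\eps\wedge\sff_1\quad\text{for all }W.
\end{equation}

Let $\beta$ generate the module in Theorem~\ref{thm:wiles}(2). Pulling back embeds this module in the cuspidal part of $\cH_P$. The operator $t_P$ maps it into the $\pi_P$-isotypic part. Since $\mathbf T_S$ is generated by the $T_\ell$ with $\ell\notin S\cup\{p\}$, the image of $t_P$ in $\mathbf T_S$ lies in $\Ann\wp$. It generates this ideal, by Proposition~\ref{prop:det}(2) and Theorem~\ref{thm:wiles}(1). So by Theorem~\ref{thm:wiles}(3), $t_P\beta$ is a unit multiple of $\sff^\eps_{W'}/\Omega_\eps$, where $W'$ corresponds to $f_S$. The function $W'_S(h(t))$ is the characteristic function of $\Z_S^\times$, so $c(W'/\Omega_\eps)$ is a unit. As $t_P$ is self-adjoint, \eqref{eq:cup} shows that
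\[
c_0\,\lambda(t_P)\int_{Y_P}\beta\wedge\sff_1
\]
is a unit. The integral is the cup product of two integral classes on the complete modular curve. Hence $\ord_p(c_0\lambda(t_P))\le0$.

Complex conjugation reverses the orientation of $Y_P$, so the component of $t_P\mathbf b_P$ of sign $-\eps$ pairs to zero with $\sff_1$. Applying \eqref{eq:cup} to $W_P$ therefore gives
\[
c_P=\pm c_0\,\lambda(t_P)\int_{\mathbf b_P}\sff_1,
\]
and we conclude by Lemma~\ref{lem:b-unit}.
\end{proof}

\section{The non-commutative signed \texorpdfstring{$L$}{L}-functions}
\label{sec:main}

\subsection{The main theorem and its proof}

Recall that $E/\Q$ has good reduction at the odd prime $p$ with $a_p=0$, and that $F/\Q$ satisfies (H1) and (H2). The finite set $S$ contains the primes that divide $N$ or ramify in $F$, and does not contain $p$. For a sign $\nu$ and a character $\eta$ of $\Delta$, let $\theta_U=\theta^\nu_{U,\eta,S}$ be the elements of Corollary~\ref{cor:bounded}.

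\begin{theorem}\label{thm:main}
The following assertions hold for the ring of integers $\cO$ of a suitable finite unramified extension of $\Q_p$.
\begin{itemize}
\item[(1)] For every $U\in\cU$ we have $\theta_U\in\Lambda[U^\ab]$. Consequently, for every representation $\rho$ of $P$ there is a unique $L^\nu_{\rho\otimes\eta}\in\Lambda\otimes\Zb$ with
\[
\chi(L^\nu_{\rho\otimes\eta})=\cL_S^\nu(\rho\otimes\eta,\chi),\quad\chi\in\Xi^\nu.
\]
\item[(2)] For $U,V\in\cU$ with $U$ normal in $V$, we have
\[
\sum_{U\subset U'\subset V}\mu(U'/U)\,\ver^{U'}_U(\theta_{U'})\ \in\ \Tr_{V/U}\Lambda[U^\ab].
\]
\item[(3)] There is an element $x\in\Lambda_{(p)}[P]^\times$ with $\Det_\rho(x)=L^\nu_{\rho\otimes\eta}$ for all $\rho$ if and only if $\mu^\nu(\eta)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:norms} and Theorem~\ref{thm:units}, whose proofs are independent of this section. The ``only if'' in (3) is seen by taking $\rho$ trivial. For (1) and (2) it suffices to show that
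\begin{equation}\label{eq:goal}
(\theta_U)_U\in\fB_P(\Lh).
\end{equation}
Indeed, $\Lh\cap(\Lambda\otimes\Qb)=\Lambda$, so \eqref{eq:goal} gives (1); for the second sentence of (1), write $\rho$ as a sum of representations $\Ind_U^P\psi$. An invariant element of $R[U^\ab]$ is a trace exactly when its coefficient at each $u$ is divisible by the order of the stabilizer of $u$ in $V/U$. For an element of $\Lambda[U^\ab]$ this condition is the same over $\Lambda$ as over $\Lh$. So (2) follows from Lemma~\ref{lem:marks}(4).

\smallskip
\emph{Enlarging $S$ and $F$.} For $\ell\notin S\cup\{p\}$, let $e_\ell\in\Lambda[P]$ be obtained from
\[
1-a_\ell\ell^{-1}\Fr_\ell^{-1}+\ell^{-1}\Fr_\ell^{-2}\in\Z_p[G\times\Gamma]
\]
by applying $\eta$. It is invertible in $\Lambda_{(p)}[P]$, because $\Fr_\ell$ has infinite order in $\Gamma$. Adding $\ell$ to $S$ multiplies $\theta_U$ by $N_U(e_\ell)$. By Lemma~\ref{lem:norms}, we may therefore enlarge $S$ in proving \eqref{eq:goal} and (3). We may also replace $F$ by its compositum with an abelian field of degree prime to $p$ that is unramified at $p$. This changes neither $P$, nor $A$, nor the fields $F_U$.

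Let $\eps$ be the parity of $\eta$. By Lemma~\ref{lem:stevens}, after such enlargements there is a character $\eta_0$ of $\Delta$ of parity $\eps$ for which $L_S(E,\eta_0^{-1},1)/\Omega_\eps$ is a unit. The value of $L^+_{\eta_0}$ at the trivial character is then a unit, so $\mu^+(\eta_0)=0$. Now choose $M_0$ and $\ell_0\in S$, and apply Lemma~\ref{lem:stevens} with the sign $-\eps$ and $j=\ord_{\ell_0}(M_0)+1$. If a prime $q$ occurs in the conductor, add it to $S$ and multiply $M_0$ by $q^2$. Assumption $(*)$ now holds, so the constants $c_U$ are defined.

\smallskip
\emph{The constants are units.} Write $\theta^0_U=\theta^+_{U,\eta_0,S}$. Since $\mu^+(\eta_0)=0$, the element $\theta^0_P\in\Lambda[P^\ab]$ is invertible in $\Lh[P^\ab]$. Corollary~\ref{cor:marks} then gives $c_P\in\Lh\cap\Qb=\cO$, and Proposition~\ref{prop:constant} gives $c_P\in\cO^\times$. By Lemma~\ref{lem:marks}(5), each $c_U\theta_U^0$ is invertible in $\Lh[U^\ab]$.

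Suppose that $[V:U]=p$ and $c_V\in\cO^\times$, so that $\theta^0_V\in\Lh[V^\ab]^\times$. The representation $\Ind_U^V1$ is the sum of the characters $\psi$ of $V/U$. Hence
\[
\aug(\theta_U^0)=\prod_\psi\psi(\theta_V^0)\in\Lh^\times.
\]
It follows that $c_U\in\Lh^\times\cap\Qb=\cO^\times$. By induction, all the $c_U$ lie in $\cO^\times$.

\smallskip
\emph{Conclusion.} Corollary~\ref{cor:marks} now shows that $\theta_U\in\Lambda[U^\ab]$. Suppose that $\mu^\nu(\eta)=0$. Then every $\theta_U$ is invertible in $\Lh[U^\ab]$, by Lemma~\ref{lem:marks}(5). The map $\rho\mapsto L^\nu_{\rho\otimes\eta}$ is multiplicative in direct sums and sends $\Ind_U^P\psi$ to $\psi(\theta_U)$. So Theorem~\ref{thm:units} applies, and proves (3).

In particular (3) holds for $\eta_0$ and the sign $+$. By Lemma~\ref{lem:norms}, the family $(\theta_U^0)_U$ is then a unit of $\fB_P(\Lh)$. Since $(c_U\theta_U^0)_U$ is also a unit of this ring, so is $(c_U)_U$. Dividing the family of Corollary~\ref{cor:marks} by it, we obtain \eqref{eq:goal} for the given $\eta$ and $\nu$, whatever the value of $\mu^\nu(\eta)$.
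\end{proof}

\section{Units of group rings}
\label{sec:units}

\noindent
In this section $P$ is any finite $p$-group, $A$ is any abelian normal subgroup, and $R=\Lh$. We keep the notation of \S\S\,\ref{sec:iwasawa} and~\ref{sec:marks}.

\subsection{Norms are marks}

\begin{lemma}\label{lem:norms}
For $x\in R[P]$ we have $(N_U(x))_U\in\fB_P(R)$.
\end{lemma}

\begin{proof}
Write $x=\sum x_gg$. Let $\mathcal J$ be the set of permutations of $P$ that commute with right translation by $A$. The group $P/A$ acts on $\mathcal J$ by conjugation with right translations. The set $\mathcal J^U$ is the automorphism group $U\wr\mathrm{Sym}(P/U)$ of the right $U$-set $P$. Let $w_U:\mathcal J^U\to U^\ab$ be the product of the coordinates. Expanding the determinant gives
\[
N_U(x)=\sum_{j\in\mathcal J^U}\Bigl(\sgn(j\mid P/U)\prod_{y\in P/U}x_{j(y)y^{-1}}\Bigr)\,w_U(j).
\]
Let $V$ be the stabilizer of $j$. As $p$ is odd, the bracket for $U$ is the $[V:U]$-th power of the bracket for $V$. Moreover $w_U(j)=\ver^V_U(w_V(j))$. Indeed, both sides are homomorphisms on $V\wr\mathrm{Sym}(P/V)$ that are trivial on $\mathrm{Sym}(P/V)$ and equal to the transfer on each factor $V$. The assertion follows from Lemma~\ref{lem:marks}(1)--(3).
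\end{proof}

\subsection{A converse}

The following criterion is modelled on that of Ritter and Weiss \cite{RW11}. The induction on a central commutator comes from the theory of the integral logarithm; compare \cite[Chapter 6]{Oli88}.

\begin{theorem}\label{thm:units}
Let $\theta_U\in R[U^\ab]^\times$ for $U\in\cU$. Assume that:
\begin{itemize}
\item[(a)] there is a homomorphism $L$ from the group of virtual representations of $P$ to $(R\otimes\Zb)^\times$ such that $L(\Ind_U^P\psi)=\psi(\theta_U)$ for all $U$ and $\psi$;
\item[(b)] there are constants $c_U\in R^\times$ such that $(c_U\theta_U)_U\in\fB_P(R)$.
\end{itemize}
Then there is $x\in R[P]^\times$ with $\Det_\rho(x)=L(\rho)$ for all $\rho$. If every $\theta_U$ has coefficients in $\Lambda_{(p)}$, then $x$ can be chosen in $\Lambda_{(p)}[P]^\times$.
\end{theorem}

\begin{proof}
We use induction on $|P|$. If $P$ is abelian, take $x=\theta_P$. Otherwise the last non-trivial term of the lower central series contains a commutator $z$ that is central of order $p$. We may replace $A$ by $A\langle z\rangle$; condition (b) persists, on passing to the $z$-fixed points of a weighted set. Both conditions then pass to $P/\langle z\rangle$.

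By Lemma~\ref{lem:norms}, we may divide the $\theta_U$ by the norms of any unit of $R[P]$. Units of $R[P/\langle z\rangle]$ lift to $R[P]$. So by induction we may assume that $L(\rho)=1$ whenever $\rho(z)=1$. Thus
\[
\theta_U=1+y_U,\qquad y_U\in(1-z)R[U^\ab].
\]
We shall use repeatedly that $(1-z)^p\in p(1-z)\Z[z]$.

\smallskip
\emph{Step 1. If $U$ is normal in $V$, then $y_U\in\Tr_{V/U}R[U^\ab]$.} For $U'\supsetneq U$ the transfer of $z$ is $z^{[U':U]}=1$, so $\ver_U^{U'}(\theta_{U'})=1$. By (b) and Lemma~\ref{lem:marks}(4), the element $c_Uy_U+c$ is a trace for some $c\in R$. Taking augmentations gives $c\in[V:U]R$, so that $c$ is itself a trace.

\smallskip
\emph{Step 2. The series $\log\theta_U$ converges to an element of $\Tr_{V/U}R[U^\ab]$.} Write $y=y_U$, and let $R'$ be the ring of $V$-invariants in $R[U^\ab]$. Modulo $p$, the element $y^{p-1}$ is invariant under conjugation by $V$ and under multiplication by $z$. Hence $y^{p-1}=y'+py''$, where $y',y''\in R'$ and $zy'=y'$. Then $yy'=0$, so that
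\[
y^{1+j(p-1)}=p^jy\,(y'')^j,\quad j\geq0.
\]
Consequently $y^i/i$ lies in $yR'$ and tends to zero. Since the traces form an ideal of $R'$, the claim follows from Step 1.

\smallskip
\emph{Step 3. The logarithm of $L$ is integral.} Each $L(\rho)$ is a principal unit. Define a class function $b$ on $P$ by $\log L(\rho)=\sum_{g\in P}b(g)\tr\rho(g)$. By (a) and Frobenius reciprocity,
\[
\log\theta_U=[P:U]\sum_{g\in U}b(g)\,\bar g,
\]
where $\bar g$ is the image of $g$ in $U^\ab$. Given $g\in P$, take $U=A\langle g\rangle$ and $V=A\,C_P(g)$, where $C_P(g)$ is the centralizer. Then $V$ normalizes $U$ and fixes $\bar g$. Since $A$ is abelian and normal, $[U,U]$ consists of the commutators $[a,g]$ with $a\in A$. So the coset $g[U,U]$ is the $V$-conjugacy class of $g$. The coefficient of $\bar g$ in $\log\theta_U$ is therefore
\[
[P:U]\,[V:C_P(g)]\,b(g)=[V:U]\,[P:C_P(g)]\,b(g).
\]
By Step 2 it lies in $[V:U]R$. Thus $[P:C_P(g)]\,b(g)\in R$. This says that $\log L(\rho)=\tr\rho(\beta)$ for an element $\beta$ of the free $R$-module on the conjugacy classes of $P$.

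The image of $\beta$ in the corresponding module for $P/\langle z\rangle$ is zero. So $\beta$ is the class of $(1-z)w$ for some $w\in R[P]$. As $z$ is a commutator, some $g_0\in P$ is conjugate to $zg_0$. Subtracting a multiple of $g_0$ from $w$, we may assume that $\aug(w)=0$, so that $w$ is topologically nilpotent. Since $(1-z)^i/i!\in(1-z)\Z_p[z]$ for $i\geq1$, the series $\exp((1-z)w)$ converges to an element of $1+(1-z)R[P]$. The logarithm of its determinant at $\rho$ is $\tr\rho(\beta)$. Dividing by its norms, we may assume that $\log\theta_U=0$ for all $U$. Step 1 remains valid.

\smallskip
\emph{Step 4. Now $\theta_U=1$ for all $U$.} The values $\psi(\theta_U)$ are roots of unity of $p$-power order. So the coefficients of $\theta_U$ lie in $R\cap\Z[\mu_{p^\infty}][1/p]$, which is $\Z$ because $p$ is a uniformizer of $R$. By Parseval's identity the sum of their squares is $1$. As $\aug(\theta_U)=1$, it follows that $\theta_U$ is an element of $U^\ab$. We have $\theta_P=1$ because $z\in[P,P]$. If $U\neq P$, choose $V$ with $[V:U]=p$. By Step 1 the coefficient of $1$ in $\theta_U-1$ is divisible by $p$, so $\theta_U=1$. Every irreducible representation of $P$ is induced from a character of some $U\in\cU$. Hence $L=1$, and the first assertion is proved.

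\smallskip
\emph{Step 5. Descent to $\Lambda_{(p)}$.} Let $\mathfrak M\supset\Z_p[P]$ be a maximal order. Then $|P|\,\mathfrak M\subset\Z_p[P]$ and, since $p$ is odd, $\mathfrak M\cong\prod_\rho M_{\dim\rho}(\Z_p[\rho])$ \cite[Theorems 1.4 and 9.1]{Oli88}. Here $\rho$ runs over the Galois orbits of irreducible representations, and $\Z_p[\rho]$ is the ring of integers of the character field. With $x$ as above, choose $x_0\in\Lambda_{(p)}[P]^\times$ such that $xx_0^{-1}\in1+p|P|R[P]$. The element $u_\rho:=L(\rho)/\Det_\rho(x_0)$ lies in $1+p|P|R\otimes_{\Z_p}\Z_p[\rho]$. By assumption it also lies in $\Lambda_{(p)}\otimes\Zb$, and so it lies in $1+p|P|\Lambda_{(p)}\otimes_{\Z_p}\Z_p[\rho]$. Hence $x_1:=(\mathrm{diag}(u_\rho,1,\dots,1))_\rho$ belongs to $1+p\Lambda_{(p)}[P]$, and $x_1x_0$ has the required determinants.
\end{proof}

\section{Applications}
\label{sec:appl}

\noindent
We return to the setting of Theorem~\ref{thm:main}.

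\subsection{Lei's conjecture}

\begin{corollary}\label{cor:lei}
Fix a sign $\nu$, and assume that $\mu^\nu(\eta)=0$ for all characters $\eta$ of $\Delta$. Then there is $\mathbf L^\nu_S\in K_1(\Lambda_\cO(\cG)_{\mathfrak S})$ such that
\[
\mathbf L_S^\nu(\rho\otimes\chi)=\cL_S^\nu(\rho,\chi)
\]
for all representations $\rho$ of $G$ and all $\chi\in\Xi^\nu$. Moreover, \cite[Conjecture 3.13]{Lei12} holds for $E$, $F$ and $\nu$.
\end{corollary}

\begin{proof}
We have $\Lambda_{(p)}[G]=\prod_\eta\Lambda_{(p)}[P]$, and the value at $\rho\otimes\chi$ of the class of a unit $x$ is $\chi(\Det_\rho(x))$. So the first assertion is Theorem~\ref{thm:main}(3).

Lei asks for an element of $K_1(\Lambda_\cO(\cG)_{\mathfrak S^*})$ with the same interpolation property for $\chi\neq1$, except that the Euler factors at the primes $\ell\in S$ of non-multiplicative reduction are retained. For such $\ell$, the Euler factor of $L(E,\rho^\vee\otimes\chi^{-1},s)$ at $s=1$ is $\chi(e_{\ell,\rho})^{-1}$. Here $e_{\ell,\rho}$ is a polynomial in the image of $\Fr_\ell^{-1}$ in $\Gamma$, and it depends Galois-equivariantly on $\rho$. We have $\chi(e_{\ell,\rho})\neq0$, since the relevant Frobenius eigenvalues have absolute value at most $\sqrt\ell$. The algebra $\mathrm{Frac}(\Lambda)[G]$ is a product of matrix algebras over fields. So $\rho\mapsto e_{\ell,\rho}$ is the determinant of one of its units, and we divide $\mathbf L_S^\nu$ by these units.
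\end{proof}

\begin{corollary}\label{cor:rank-zero}
Assume that $L(E,1)/\Omega_+$ is a $p$-adic unit. Let $F/\Q$ be a Galois $p$-extension that is unramified at $p$. Suppose that $p$ splits completely in $F$, or that $\Gal(F/\Q)$ has nilpotency class at most two. Then Lei's conjecture holds for $E$ and $F$.
\end{corollary}

\begin{proof}
In both cases (H2) holds. Pollack's two functions take the values $(p-1)L(E,1)/\Omega_+$ and $2L(E,1)/\Omega_+$ at the trivial character. Hence $\mu^+(1)=\mu^-(1)=0$.
\end{proof}

\begin{remark}
If $L(E,1)\neq0$, the first hypothesis holds for all but finitely many supersingular primes, of which there are infinitely many \cite{Elk87}. For example, $X_0(11)$ has $L(E,1)/\Omega_+=1/5$, and one can take $p=19$ or $p=29$. Every finite $p$-group is the Galois group of an extension of $\Q$ in which $p$ splits completely \cite{Neu79}.
\end{remark}

\subsection{Congruences, Kida's formula and non-vanishing}

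For abelian extensions, a formula of the type (2) below is proved in \cite{PW06}, and (3) is a theorem of Rohrlich \cite{Roh84} that needs no hypothesis on $\mu$.

\begin{corollary}\label{cor:kida}
Let $\rho$ be a representation of $P$ and $\eta$ a character of $\Delta$.
\begin{itemize}
\item[(1)] We have $L^\nu_{\rho\otimes\eta}\equiv(L_\eta^\nu)^{\dim\rho}$ modulo the maximal ideal of $\Zb$. In particular, $L_S(E,\rho,1)/\Omega_+^{\dim\rho}$ is integral, and it is congruent to $(L_S(E,1)/\Omega_+)^{\dim\rho}$.
\item[(2)] If $\mu^\nu(\eta)=0$, then $L^\nu_{\rho\otimes\eta}$ has $\mu$-invariant zero, and its $\lambda$-invariant is $\dim\rho$ times that of $L^\nu_\eta$.
\item[(3)] If $\mu^+(\eta)=\mu^-(\eta)=0$, then $L(E,(\rho\otimes\eta\otimes\chi)^\vee,1)\neq0$ for all but finitely many characters $\chi$ of $\Gamma$ of finite order.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume that $\rho=\Ind_U^P\psi$ with $U\in\cU$. For a step $U'\subset V$ of index $p$ in $\cU$, Theorem~\ref{thm:main}(2) gives
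\[
\aug(\theta_{U'})\equiv\varphi(\aug(\theta_V))\equiv\aug(\theta_V)^p\pmod p.
\]
Since $\psi(\theta_U)\equiv\aug(\theta_U)$, the first congruence follows. For the second, take $\eta=1$ and $\nu=+$, replace $\rho$ by its dual, and evaluate at the trivial character. Part (2) follows from (1). For (3), note that a non-zero element of $\Lambda\otimes\Zb$ has only finitely many zeros, and that every $\chi$ lies in $\Xi^+\cup\Xi^-$.
\end{proof}

\begin{remark}\label{rem:limits}
Hypothesis (H2) allows us to work only over fields in which $p$ splits completely. The construction of Section~\ref{sec:cycles} removes one factor $\omega_n$ for each place above $p$. A place of residue degree $j$ would require $j$ such factors, and we do not know how to remove them. Hypothesis (H1) ensures that all the congruences lead back to $\Q$, where Proposition~\ref{prop:constant} is available.
\end{remark}

\end{document}
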